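\documentclass[leqno]{article}
\usepackage[margin=90pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\setlist[enumerate,1]{label={(\roman*)}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Rep}{\mathop{\mathtt{Rep}}\nolimits}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
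\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}

\begin{document}

\title{Normed Fiber Functors for Arbitrary Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ziegler has identified the Bruhat--Tits building of an unramified reductive group over a discretely valued field with the set of norms on a fiber functor. We prove such a description for every connected reductive group over every complete non-archimedean field. The norms on the fiber functor of a category of normed representations form the metric completion of the building, and the splittable norms form the building itself. There is no condition on the ramification of the group, on the value group or on the residue field, and the norms need not admit orthogonal bases. The main ingredient is a descent theorem for buildings along geometrically spectral field extensions.
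\end{abstract}

\section{Introduction}

The extended Bruhat--Tits building $I(G)$ of a connected reductive group $G$ over a complete non-archimedean field $\ell$ is a metric space of non-positive curvature on which $G(\ell)$ acts with open and bounded stabilizers. It is assembled from valuations on the root groups of $G$. Bruhat and Tits \cite{BT1,BT2} constructed it in many cases, and by the work of M\"uhlherr, Struyve and Van Maldeghem \cite{MSV,Struyve} it exists for all $G$ and $\ell$.

For $G=\GL(V)$ the root groups can be avoided. If the absolute value is discrete, then $I(G)$ is the space of all norms on $V$; this goes back to Goldman and Iwahori \cite{GI}. In general $I(G)$ consists of the norms which admit an orthogonal basis, and the space of all norms is the metric completion $\hat I(G)$.

For other groups one replaces $V$ by a category of representations. Wilson \cite{Wilson} did this for split groups over discretely valued fields. Given a reductive model $\CG$ of $G$ over the valuation ring $\ell^\circ$, Cornut \cite{Cornut} embedded $I(G)$ into the set of norms on the fiber functor of $\CG$. Ziegler \cite[Theorem 1.3]{Ziegler} proved that, if the valuation is discrete, the image is the set of all exact norms. Thus his theorem requires $G$ to be unramified and $\ell$ to be discretely valued. In this article we remove both hypotheses.

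\paragraph{Normed Representations}
Lattices are too coarse for ramified groups. Already for a ramified torus, the norms on the representations of a parahoric model do not form the building (Example \ref{Examples}). We therefore let the representations themselves carry norms. These should be invariant under the stabilizer of a base point, also after suitable extensions of scalars.

We call a complete extension $L$ of $\ell$ a \emph{test field} if the tensor norm on $L\otimes_\ell m$ is power-multiplicative for every complete extension $m$ of $\ell$. There are test fields with value group $\BR^{>0}$, whereas $\mathbb{Q}_2(\sqrt2)$ is not a test field over $\mathbb{Q}_2$. Among sufficiently large test fields the building is functorial. We call a point of $I(G_L)$ \emph{invariant} if any two embeddings of $L$ into a test field send it to the same point.

\begin{theorem}[cf.\ Theorem \ref{Descent}]\label{DescentIntro}
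For every sufficiently large test field $L$, there is a canonical $G(\ell)$-equivariant isometry from $I(G)$ onto a dense subset of the set of invariant points of $I(G_L)$.
\end{theorem}

This is an analogue of Rousseau's theorem on tamely ramified descent \cite{Rousseau,Prasad}. Here, however, $G$ may be wildly ramified and $L$ is in general transcendental over $\ell$.

Fix $x\in I(G)$. Let $\Rep^\circ(G,x)$ be the category of pairs $X=(V,\nu)$, where $V$ is a finite-dimensional representation of $G$ and $\nu$ is a norm on $V$ whose base change to each such $L$ is invariant under the stabilizer of $x$ in $G(L)$. Let $\omega$ be the fiber functor $X\mapsto V$.

\begin{definition}[cf.\ Definition \ref{NormDef}]
A \emph{norm on $\omega$} is a family of norms $\theta_X$ on the spaces $\omega(X)$ which is functorial and exact in $X$ and compatible with tensor products. The set of these is denoted $N^\otimes(G,x)$.
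\end{definition}

\paragraph{The Building as a Space of Norms}
We call a norm on $\omega$ \emph{splittable} if it arises from the norms $\nu$ by rescaling the weight spaces of a real cocharacter of $G$. Our main result is the following.

\begin{theorem}[cf.\ Theorem \ref{Main}]\label{MainIntro}
Let $G$ be any connected reductive group over any complete non-archimedean field $\ell$, and let $x\in I(G)$.
\begin{enumerate}
\item There is a canonical $G(\ell)$-equivariant bijection $\hat I(G)\to N^\otimes(G,x)$.
\item It maps $I(G)$ onto the set of splittable norms. So every norm is a limit of splittable ones.
\item If $\ell$ is discretely valued, with arbitrary residue field, then $I(G)\cong N^\otimes(G,x)$.
\end{enumerate}
\end{theorem}

The completion cannot be omitted, as $\GL_2$ over $\mathbb{C}_p$ shows. Nor can one restrict to norms with orthogonal bases: if $\ell$ has extensions with defect, a representation may have no invariant norm of this kind. For unramified groups one can use the same category as Cornut and Ziegler.

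\begin{theorem}[cf.\ Theorem \ref{Unramified}]
If $\CG$ is a reductive model of $G$ over $\ell^\circ$, then the set of exact norms on the fiber functor of $\CG$ is in canonical $G(\ell)$-equivariant bijection with $\hat I(G)$.
\end{theorem}

We do not extend the second part of \cite[Theorem 1.3]{Ziegler}, the moduli description of parahoric group schemes, to ramified groups. We also consider only real-valued absolute values.

As in \cite{Ziegler}, the proof passes to a field with value group $\BR^{>0}$, over which a norm is a torsor. The way back to $\ell$ is different, since we have no smooth model of finite type at our disposal. We show that the torsor has a point over a test field, which yields an invariant point of the building. We then show that the filtrations pointing along a segment between two invariant points form a polydisc, by means of Borel's structure theorem for graded Hopf algebras. Hensel's lemma provides a rational point in a slightly larger polydisc.

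The idea of encoding a point of the building by its stabilizers over field extensions, and these by a norm on $\CO(G)$, is due to Berkovich \cite{Berkovich} and to R\'emy, Thuillier and Werner \cite{RTW1,RTW2}. They use all extensions, and in the wild case the resulting norm need not commute with base change. The condition defining test fields is a variant of Berkovich's notion of a peaked point; we call it \emph{geometrically spectral}, following Temkin and Zutler \cite{TZ}.

\paragraph{Structure of the paper}
Section \ref{NormSec} contains what we need about seminorms and test fields. Section \ref{DescentSec} is devoted to Theorem \ref{DescentIntro}. Invariant points are constructed in Subsection \ref{ExistSS}, the segments between them are descended in Subsection \ref{SegmentSS}, and the comparison with $I(G)$ is made in Subsection \ref{DescentSS}. In Section \ref{TannakaSec} we deduce the Tannakian description.

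\section{Normed Vector Spaces and Algebras}\label{NormSec}

Throughout, $\ell$ is a field which is complete for a non-trivial non-archimedean absolute value with values in $\BR$. Extensions $L$ of $\ell$ are complete, and embeddings between them are isometric and $\ell$-linear. We write $L^\circ$ for the valuation ring and $\tilde L$ for the residue field. Seminorms are ultrametric. Seminormed algebras are commutative and satisfy $\|ab\|\le\|a\|\|b\|$ and $\|1\|=1$.

\subsection{Normed Vector Spaces}

Tensor products carry the seminorm $\|z\|=\inf\max_i\|v_i\|\|w_i\|$, the infimum being over all expressions $z=\sum v_i\otimes w_i$. This defines the base change $(V_L,\nu_L)$ of a seminormed space $(V,\nu)$. If $V$ is finite-dimensional, the norms on $V$ form a complete metric space for
\[
d_\infty(\nu,\nu')=\sup_{w\neq0}\,\bigl|\log\nu(w)-\log\nu'(w)\bigr|.
\]
The group $\GL(V)$ acts on it by $(g\nu)(w)=\nu(g^{-1}w)$. We write $\nu^*$ for the dual norm.

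\begin{lemma}\label{Tensor}
Let $(V,\nu)$ be a seminormed vector space.
\begin{enumerate}
\item If $V$ is finite-dimensional and $c>1$, there is a basis $(e_i)$ of $V$ such that for all elements $w_i$ of any seminormed space $W$,
\[
c^{-1}\max_i\nu(e_i)\|w_i\|\le\Bigl\|\sum_i e_i\otimes w_i\Bigr\|\le\max_i\nu(e_i)\|w_i\|.
\]
\item As a function of $\nu$, the seminorm on $V\otimes W$ commutes with quotients, with directed infima, with pullback along linear maps and with pointwise finite suprema.
\item The seminorm $\nu_L$ restricts to $\nu$, and base change preserves $d_\infty$. If $\nu$ is a norm, $V$ is finite-dimensional and $g\in\GL(V_L)$, then
\[
\exp d_\infty(\nu_L,g\nu_L)=\sup\frac{|w^*(g^{\pm1}w)|}{\nu^*(w^*)\nu(w)},
\]
where the supremum is over both signs and all non-zero $w\in V$ and $w^*\in V^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $W=\ell$, part (i) is \cite[2.6.2, Proposition 3]{BGR}, applied to $V/\ker\nu$. The general case follows by applying the coordinate functionals. In (ii), quotients and directed infima are immediate from the definition. For pullbacks, only finite-dimensional subspaces of $W$ enter the defining infimum, and to these one applies (i). In particular the tensor seminorm is compatible with subspaces in either factor. So for suprema we may also assume that $W$ is finite-dimensional and apply (i). Part (iii) follows from (i) by letting $c$ tend to $1$.
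\end{proof}

For a norm $\nu$ and a decreasing $\BR$-filtration $F$ on a finite-dimensional space $V$, we put, following \cite{Cornut},
\[
(\nu+F)(w)=\inf\Bigl\{\max_\gamma e^{-\gamma}\nu(w_\gamma)\Bigm| w=\sum_\gamma w_\gamma,\ w_\gamma\in F^\gamma V\Bigr\}.
\]
This is a quotient norm, so it commutes with base change. Suppose that $F$ is split by a grading $V=\bigoplus V_\gamma$ which is orthogonal for $\nu$. Then $\nu+F$ is the orthogonal sum of the norms $e^{-\gamma}\nu|_{V_\gamma}$.

\subsection{Test Fields}

\begin{definition}
A seminormed $\ell$-algebra $A$ is \emph{geometrically spectral} if the seminorm on $A\otimes m$ is power-multiplicative for every extension $m$ of $\ell$. A \emph{test field} is a geometrically spectral extension of $\ell$. A \emph{test point} of $A$ is a contractive $\ell$-algebra homomorphism from $A$ to a test field.
\end{definition}

\begin{lemma}\label{Spectral}
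\begin{enumerate}
\item Pullbacks, pointwise finite suprema and directed infima of geometrically spectral seminorms are geometrically spectral.
\item Tensor products of geometrically spectral algebras are geometrically spectral. A geometrically spectral algebra over a test field is geometrically spectral over $\ell$.
\item If $A\otimes m$ is geometrically spectral over $m$ for one extension $m$, then $A$ is so over $\ell$.
\item If $A$ is geometrically spectral and $f\in A$, there is a test point $h$ with $|h(f)|=\|f\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{Tensor}(ii).

A power-multiplicative seminorm is a supremum of multiplicative ones \cite[1.3.1]{Berkovich}. So by Lemma \ref{Tensor}(ii), the tensor product of a geometrically spectral algebra with a power-multiplicative one is power-multiplicative. Applying this to $A\otimes(B\otimes m)$ and to $A\otimes_L(L\otimes m)$ gives (ii).

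For (iii), any extension $m'$ has a common extension $m''$ with $m$, and $A\otimes m'\to A\otimes m''$ is isometric.

For (iv) we may assume $\|f\|\neq0$, since otherwise we can replace $f$ by $1$. If $\mu$ is a power-multiplicative seminorm and $\mu(g)\neq0$, put
\[
\mu^g(a)=\inf_n\mu(ag^n)/\mu(g)^n.
\]
This is a power-multiplicative algebra seminorm with $\mu^g\le\mu$ and $\mu^g(ga)=\mu(g)\mu^g(a)$ \cite[1.3.2, Proposition 2]{BGR}. By Lemma \ref{Tensor}(ii) we have $(\mu^g)_m=(\mu_m)^g$. So if $\mu$ is geometrically spectral, then so is $\mu^g$.

Consider the geometrically spectral seminorms $\mu\le\|\cdot\|$ with $\mu(fa)=\|f\|\mu(a)$ for all $a$. This set contains $\|\cdot\|^f$ and is stable under $\mu\mapsto\mu^g$. By (i) and Zorn's lemma it has a minimal element $\mu$. Then $\mu^g=\mu$ whenever $\mu(g)\ne0$, so $\mu$ is multiplicative. Let $L$ be the completed fraction field of $A/\ker\mu$. The elements $a/g$ with $a\in A\otimes m$, $g\in A$ and $\mu(g)\ne0$ are dense in $L\otimes m$ and have seminorm $\mu_m(a)/\mu(g)$. Hence $L$ is a test field.
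\end{proof}

\begin{corollary}\label{TestFields}
\begin{enumerate}
\item Any set of test fields embeds into a single test field, which can be chosen with value group $\BR^{>0}$ and infinite residue field.
\item For an element $\lambda$ of a test field $L$ we have $\dist(\lambda,\ell)\le\sup|\iota_1\lambda-\iota_2\lambda|$, the supremum being over all pairs of embeddings $\iota_1,\iota_2\colon L\to L'$ into a test field.
\end{enumerate}
\end{corollary}
\begin{proof}
The ring $\ell[t_r^{\pm1}\mid r\in\BR^{>0}]$ with the Gauss norm $\|t_r\|=r$ is geometrically spectral. Every test point of it has full value group. After adjoining elements of norm $1$ which are the inverses of $t_1^n-1$ for $n\ge1$, every test point also has infinite residue field; this localization lies in the fraction field, whose norm stays multiplicative after any base change. For (i), take a test point of the tensor product of this ring with the given fields.

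For (ii), the supremum is the norm of $\lambda\otimes1-1\otimes\lambda\in L\otimes L$ by Lemma \ref{Spectral}. If $\lambda\notin\ell$, the linear form on $\ell+\ell\lambda$ with $1\mapsto0$ and $\lambda\mapsto1$ has norm $1/\dist(\lambda,\ell)$. Applying it to the first factor sends $\lambda\otimes1-1\otimes\lambda$ to $1$.
\end{proof}

By a \emph{bounded class of points} of an $\ell$-algebra $B$ we mean a non-empty class $\CW$ of homomorphisms from $B$ to test fields, stable under composition with embeddings of test fields, such that $\|b\|_\CW=\sup_{h\in\CW}|h(b)|$ is finite for all $b\in B$.

\begin{lemma}\label{SupNorm}
\begin{enumerate}
\item The seminorm $\|\cdot\|_\CW$ is geometrically spectral.
\item Given bounded classes of points of $B_1,\dots,B_n$, the tensor seminorm of $b\in B_1\otimes\dots\otimes B_n$ is the supremum of $|(h_1\otimes\dots\otimes h_n)(b)|$ over all tuples of points from these classes which have a common target.
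\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is a case of Lemma \ref{Spectral}(i). By Lemma \ref{Tensor}(ii), the seminorm in (ii) is the supremum of the pullbacks from the algebras $L_1\otimes\dots\otimes L_n$, where $L_i$ is the target of $h_i$. By Lemma \ref{Spectral}, the norm on such an algebra is the supremum over its test points.
\end{proof}

Taking for one factor a test field $L$ with the class of all its embeddings, we obtain from (ii) a description of the base change of $\|\cdot\|_\CW$ to $L$.

\section{Descent for Bruhat--Tits Buildings}\label{DescentSec}

From now on $G$ is a connected reductive group over $\ell$ and $V_0$ is a faithful representation of $G$.

\subsection{Buildings and Filtrations}

Let $L$ be an extension of $\ell$. Let $T\subset G_L$ be a maximal split torus, with centralizer $Z_T$, normalizer $N_T$ and root groups $U_a$. We give $X_*(T)_\BR$ the Euclidean norm with $\|v\|^2=\sum\langle\chi,v\rangle^2$, where $\chi$ runs through the weights of $V_0$ with multiplicities. We define $\tau\colon Z_T(L)\to X_*(T)_\BR$ by $\langle\chi,\tau(z)\rangle=\log|\chi(z)|$ for $\chi\in X^*(Z_T)$.

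A vector $v\in X_*(T)_\BR$ filters each representation $V$ by $F^\gamma V=\bigoplus_{\langle\chi,v\rangle\ge\gamma}V_\chi$. We identify $v$ with this filtration. Its stabilizer is a parabolic subgroup $P_v$, whose unipotent radical we denote by $U_v$. For varying $T$, these filtrations are the $L$-points of an $\ell$-scheme $\BF$. It is a disjoint union of smooth projective varieties, and its geometric components are the $G$-orbits \cite[Chapters 2--4]{Cornut}. A point $F\in\BF(L)$ lies in $X_*(T)_\BR$ if and only if $T\subset P_F$. Any two points lie in a common $X_*(T)_\BR$, and conjugate points of $X_*(T)_\BR$ are conjugate under the Weyl group.

The building exists over every $L$ by \cite{BT2,MSV,Struyve}. We define $I(G_L)$ as the product of the reduced building with $\Hom(X^*(G_L),\BR)$ and call the second component of a point its \emph{central coordinate}. We use the following standard properties, for which see \cite[\S\S6--8]{BT1}, \cite[Chapter II]{Rousseau} and \cite[Chapters 5--6]{Cornut}.

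\begin{enumerate}[label=(B\arabic*)]
\item The building is a CAT(0) space on which $G(L)$ acts by isometries. The stabilizers $G(L)_x$ are open and bounded. The building is the union of the apartments $A(T)$, which are affine spaces under $X_*(T)_\BR$. The group $N_T(L)$ acts on $A(T)$ by affine maps with the natural linear part, and $Z_T(L)$ acts through $\tau$.
\item For $1\neq u\in U_a(L)$ there are $u',u''\in U_{-a}(L)$ such that $n_u=u'uu''$ lies in $N_T(L)$ and acts on $A(T)$ as a reflection along $a^\vee$. The fixed set of $u$ in $A(T)$ is the half-space bounded by the wall of $n_u$ on which $a$ is large. The stabilizer of $x\in A(T)$ is generated by the elements of $N_T(L)$ and of the $U_a(L)$ which fix $x$. Points of $A(T)$ which are conjugate under $G(L)$ are conjugate under $N_T(L)$.
\item For $x\in I(G_L)$ and $F\in\BF(L)$ there is a $T$ with $x\in A(T)$ and $F\in X_*(T)_\BR$. The point $x+F$ does not depend on $T$, and $d(x+F,y+F)\le d(x,y)$. In this situation each element of $U_F(L)$ fixes $x+tF$ for $t\gg0$.
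\item Let $M$ be the centralizer of a split torus $S\subset G_L$. The union $I_M$ of the $A(T)$ with $T\supset S$ is a copy of the building of $M$. Any two points of $I_M$, and any two germs of segments in $I_M$ with the same origin, lie in one of these apartments.
\end{enumerate}

\begin{lemma}\label{Extension}
Let $A$ be an affine space under $X_*(T)_\BR$ on which $N_T(L)$ acts as in (B1).
\begin{enumerate}
\item There is an $N_T(L)$-equivariant bijection $j\colon A(T)\to A$ commuting with translations. It is unique up to translation by a Weyl-invariant vector.
\item Suppose that $A$ is contained, isometrically and equivariantly, in a metric space with an isometric $G(L)$-action. Suppose that each $1\ne u\in U_a(L)$ fixes the half-space of $A$ described in (B2). Then $j$ extends uniquely to an equivariant isometric embedding of $I(G_L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any bijection commuting with translations, the failure of equivariance is a $1$-cocycle of the finite Weyl group in $X_*(T)_\BR$, hence a coboundary. This gives (i). In (ii), the map $gx\mapsto gj(x)$ is well defined by (B2), and it is isometric because any two points lie in an apartment.
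\end{proof}

\begin{construction}\label{Functoriality}
Let $\iota\colon L\to L'$ be an embedding such that $G_L$ and $G_{L'}$ have the same split rank. We apply Lemma \ref{Extension} to $A=A(T_{L'})$ and normalize $j$ by requiring it to preserve central coordinates. This gives an equivariant isometric embedding $\iota\colon I(G_L)\to I(G_{L'})$ which commutes with the operations $+F$. By uniqueness these maps are independent of $T$ and compatible with composition. Compare \cite[Chapter V]{Rousseau} and \cite[\S1.1]{Chanfi}.
\end{construction}

\subsection{Invariant Points and Invariant Norms}

\begin{definition}
A test field $L$ is \emph{large} if $|L^*|=\BR^{>0}$, if $\tilde L$ is infinite, and if the split rank of $G_L$ is maximal among all test fields. A point $y\in I(G_L)$ is then \emph{invariant} if $\iota_1y=\iota_2y$ for all pairs of embeddings $\iota_1,\iota_2\colon L\to L'$ into a test field. We denote the set of invariant points by $Y_L$.
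\end{definition}

Large test fields exist by Corollary \ref{TestFields}, and a test field containing a large one is large. The set $Y_L$ is convex, and it is stable under $G(\ell)$ and under $+F$ for $F\in\BF(\ell)$. All embeddings $L\to L'$ induce the same map $Y_L\to Y_{L'}$, which we omit from the notation.

For large $L$ the group $T(L)$ acts transitively on $A(T)$. So $G(L)$ acts transitively on $I(G_L)$.

\begin{lemma}\label{Comparison}
Let $L$ be large, let $x\in I(G_L)$ and let $V$ be a finite-dimensional representation of $G$. Let $\nu$ be a $G(L)_x$-invariant norm on $V_L$ and let $g\in G(L)$.
\begin{enumerate}
\item If $x\in A(T)$, then the weight decomposition of $V_L$ under $T$ is orthogonal for $\nu$.
\item If $gx=x+F$, then $g\nu=\nu+F$.
\item There is a constant $C$, depending only on $V$, with $d_\infty(\nu,g\nu)\le C\,d(x,gx)$ and, if $V$ is faithful, with $d(x,gx)\le C\,d_\infty(\nu,g\nu)$.
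\end{enumerate}
\end{lemma}
\begin{proof}
The group $T(L^\circ)$ fixes $x$. Since $\tilde L$ is infinite, distinct characters are linearly independent on $T(\tilde L)$. So each projection onto a weight space is an $L^\circ$-linear combination of elements of $T(L^\circ)$ and hence contractive. This is (i).

For (ii), choose $T$ as in (B3) and $s\in T(L)$ with $\tau(s)=F$. Then $g\nu=s\nu$, and this norm arises from $\nu$ by rescaling each $V_\chi$ by $e^{-\langle\chi,F\rangle}$.

It follows that $d_\infty(\nu,g\nu)=\max_\chi|\langle\chi,F\rangle|$, while $d(x,gx)=\|F\|$. On the real cocharacters of a geometric maximal torus, the first expression is a seminorm, and it is a norm if $V$ is faithful. This gives (iii).
\end{proof}

The next proof uses the classical trace argument for bounded linear groups, cf.\ \cite{Parreau}.

\begin{lemma}\label{Bounded}
Let $L$ be large and $x\in I(G_L)$.
\begin{enumerate}
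\item The elements of the groups $G(L')_{\iota x}$, for all embeddings $\iota\colon L\to L'$ into test fields, form a bounded class of points of $\CO(G)$.
\item If $x$ has central coordinate $0$, then the distances $d(\iota_1x,\iota_2x)$, for all pairs of such embeddings with a common target, are bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $H=G(\ell)\cap G(L)_x$ is open in $G(\ell)$, hence Zariski dense in $G$. It fixes every $\iota x$. Let $(V_i,\rho_i)$ be the composition factors of $V_0$ over $\bar\ell$. The kernel of $\prod\rho_i$ is normal and unipotent, hence finite. So $\prod\rho_i$ is a finite morphism.

By Burnside's theorem $\rho_i(H)$ spans $\End(V_i)$. Therefore the matrix entries of $\rho_i(g)$ are fixed linear combinations of finitely many traces $\tr\rho_i(gh)$ with $h\in H$. If $g\in G(L')_{\iota x}$, then $g$ and $gh$ lie in a bounded group, so all their eigenvalues have absolute value $1$. Hence the entries of $\rho_i(g)$ and $\det\rho_i(g)^{-1}$ are bounded independently of $L'$, $\iota$ and $g$. Every element of $\CO(G)$ is integral over the algebra generated by these functions. This proves (i).

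For (ii), write $\iota_2x=s\,\iota_1x$ with $s\in T(L')$, where $A(T)$ contains both points. Then $s^{-1}Hs\subset G(L')_{\iota_1x}$. By (i), conjugation by $\rho_i(s^{-1})$ on $\End(V_i)$ has uniformly bounded operator norm. Its eigenvalues are thus uniformly bounded, and so are the numbers $\langle\chi-\chi',\tau(s)\rangle$ for weights $\chi,\chi'$ of the same $V_i$. As $\prod\rho_i$ has finite kernel, these differences vanish simultaneously only on central real cocharacters. Both points have central coordinate $0$, so $\tau(s)$ is a real cocharacter of the derived group. Hence $\|\tau(s)\|$ is uniformly bounded.
\end{proof}

\begin{definition}
Let $L$ be large and $x\in Y_L$. We denote by $\|\cdot\|_x$ the seminorm on $\CO(G)$ defined by the class in Lemma \ref{Bounded}(i). It is a norm because $H$ is Zariski dense. A norm $\nu$ on a representation of $G$ over $\ell$ is \emph{$x$-invariant} if $G(L')_x$ preserves $\nu_{L'}$ for all test fields $L'$ admitting an embedding of $L$.
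\end{definition}

\begin{lemma}\label{InvariantNorms}
The norm $\|\cdot\|_x$ is geometrically spectral and $x$-invariant for the action by right translation. Every finite-dimensional representation of $G$ has an $x$-invariant norm.
\end{lemma}
\begin{proof}
By Lemma \ref{SupNorm}, the norm is geometrically spectral, and its base change to $L'$ is the supremum over the groups $G(L'')_x$ for all embeddings $L'\to L''$ into test fields. These groups are stable under right multiplication by $G(L')_x$. Finally, every finite-dimensional representation embeds into some $\CO(G)^n$.
\end{proof}

\subsection{Existence of Invariant Points}\label{ExistSS}

\begin{lemma}\label{Cauchy}
If $L$ is large, then every Cauchy sequence $(y_n)$ in $I(G_L)$ converges in $I(G_{L'})$ for some test field $L'\supset L$.
\end{lemma}
\begin{proof}
By Lemma \ref{Spectral}(ii), test fields over $L$ are test fields over $\ell$. So if we take $L$ as the ground field, then $L$ is large and $y_1$ is trivially invariant. Lemma \ref{InvariantNorms} gives a norm $\nu$ on $V_{0,L}$ such that $G(L')_{y_1}$ preserves $\nu_{L'}$ for every test field $L'$ over $L$. Write $y_n=g_ny_1$ with $g_n\in G(L)$. By Lemma \ref{Comparison} the sequence $(g_n\nu)$ is Cauchy, so $(g_n)$ is bounded.

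Let $A$ be the algebra of bounded sequences in $L$ with the seminorm $\limsup$. It is geometrically spectral over $L$ by Lemma \ref{Spectral}(i). Choose a test point $A\to L'$ over $L$, and let $g\in G(L')$ be the image of $(g_n)\in G(A)$. For $f\in\CO(G_L)$ we have $|f(g_n^{-1}g)|\le\limsup_k|f(g_n^{-1}g_k)|$. So Lemma \ref{Tensor}(iii) gives
\[
d_\infty(g_n\nu_{L'},g\nu_{L'})\le\limsup_k d_\infty(g_n\nu,g_k\nu).
\]
The right side tends to $0$. By Lemma \ref{Comparison}(iii), $y_n$ converges to $gy_1$.
\end{proof}

We now adapt the proof of the Bruhat--Tits fixed point theorem.

\begin{proposition}\label{Existence}
There is a large test field $L$ with $Y_L\neq\emptyset$.
\end{proposition}
\begin{proof}
Fix a large $L_0$ and a point $x_0\in I(G_{L_0})$ with central coordinate $0$. For large $L$ and $y\in I(G_L)$, let $r(L,y)$ be the supremum of $d(\iota y,\iota_0x_0)$ over all pairs of embeddings $\iota\colon L\to L'$ and $\iota_0\colon L_0\to L'$ into a test field. The infimum $r$ of these numbers is finite by Lemma \ref{Bounded}(ii).

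Suppose that $r(L_i,y_i)^2\le r^2+\epsilon$ for $i=1,2$. Embed $L_1$ and $L_2$ in any way into a test field $L$, and let $z$ be the midpoint of the images of $y_1$ and $y_2$. The CAT(0) inequality gives $r^2\le r(L,z)^2\le r^2+\epsilon-d(y_1,y_2)^2/4$. Hence
\begin{equation}\label{Close}
d(y_1,y_2)^2\le4\epsilon.
\end{equation}

Choose pairs $(L_n,y_n)$ with $r(L_n,y_n)^2\le r^2+1/n$ and embed all $L_n$ into one test field. By \eqref{Close} the sequence $(y_n)$ is Cauchy, so by Lemma \ref{Cauchy} it has a limit $y$ over a test field $L$. For embeddings $\iota_1,\iota_2\colon L\to L'$, the inequality \eqref{Close} gives $d(\iota_1y_n,\iota_2y_n)^2\le4/n$. Thus $\iota_1y=\iota_2y$.
\end{proof}

\subsection{Descent of Segments}\label{SegmentSS}

\begin{proposition}\label{Segment}
Let $L$ be large. Let $x$ and $x+v$ be invariant points in an apartment $A(T)$ of $I(G_L)$, and let $0<t<1$. Then there is a filtration $F\in\BF(\ell)$, conjugate to $v$ under $G(L)$, with $x+tF=x+tv$.
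\end{proposition}

The proof occupies this subsection. We may assume $v\ne0$. Put $y_s=x+sv$; for $0\le s\le1$ this point is invariant. Put $U=U_{-v}$, which we identify with the big cell $Uv$ of $G_L/P_v$. The letter $L'$ will denote a test field admitting an embedding of $L$. For $0<s\le1$, the set
\[
W_s(L')=\{F\in\BF(L')\mid x+sF=y_s\}
\]
does not depend on such an embedding. Given an embedding, we let $K_s(L')$ be the stabilizer of $y_s$ in $U(L')$.

\begin{lemma}\label{Orbit}
For every embedding $L\to L'$ and $0<s\le1$ we have $W_s(L')=K_s(L')v$.
\end{lemma}
\begin{proof}
An element $u\in K_s(L')$ fixes $y_s$ and the filtration $-v$, hence also $x$. So $x+s(uv)=uy_s=y_s$.

Conversely, let $F\in W_s(L')$. The rays $(y_r)_{r\le s}$ and $(x+rF)_{r\ge0}$ agree for $0\le r\le s$. Together they form a local geodesic $\delta$, which is a geodesic line since the building is CAT(0). Choose $T'$ such that the filtrations $F$ and $-v$ are given by vectors $v',v''\in X_*(T')_\BR$. Both have length $\|v\|$. For $z\in A(T')$ and $r>0$, property (B3) gives
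\[
2r\|v\|=d(\delta(r),\delta(-r))\le r\|v'-v''\|+2d(x,z).
\]
Hence $v'=-v''$. Since $T'\subset P_{-v}$, there is a $u\in U(L')$ such that $u^{-1}T'u$ lies in the Levi subgroup $P_v\cap P_{-v}$. Then $F=uv$.

For $r\ll0$ the element $u$ fixes $y_r=\delta(r)$. The lines $r\mapsto uy_r$ and $\delta$ stay at bounded distance for $r\to\infty$, because both have direction $F$. By convexity of the distance they coincide. So $uy_s=y_s$.
\end{proof}

Let $\CF$ be the connected component of the $\ell$-scheme $\BF$ containing $v$. For any two embeddings $\iota_1,\iota_2\colon L\to L'$, Lemma \ref{Orbit} gives
\begin{equation}\label{TwoImages}
\iota_2v\in K_1(L')\,\iota_1v,
\end{equation}
where $K_1(L')$ is formed using $\iota_1$. So every global function on $\CF$ has the same value at these two points. By Corollary \ref{TestFields}(ii), its value at $v$ lies in $\ell$. Hence $\CF$ is geometrically connected, that is $\CF_L=G_L/P_v$. If $U$ is trivial we are done, so we assume $d=\dim U>0$.

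Let $R=\CO(U)$. For $0\le s\le1$ and $b\in R$, let $\|b\|_s$ be the supremum of $|b(u)|$ over all embeddings $L\to L'$ and all $u\in K_s(L')$. This is finite by Lemma \ref{Bounded}, and it is a norm since $K_s(L)$ is open. It is invariant under conjugation by $T(L^\circ)$, so the weight decomposition of $R$ is orthogonal, as in Lemma \ref{Comparison}(i).

Let $\kappa$ be the smallest positive value of a root on $v$. The group $K_{s'}$ is the conjugate of $K_s$ by an element of $T(L)$ which translates by $(s'-s)v$. The non-constant weight vectors in $R$ transform under conjugation by sums of roots of $U$. Therefore
\begin{equation}\label{Contract}
\|b-b(1)\|_{s'}\le e^{-\kappa(s'-s)}\|b\|_s\qquad\text{for } b\in R \text{ and } 0\le s\le s'\le1.
\end{equation}

The ring $R$ is only defined over $L$, but its completion descends to $\ell$:

\begin{lemma}\label{Chart}
There is an affine open subscheme $\operatorname{Spec}B\subset\CF$ for which the $W_t(L')$ form a bounded class of points of $B$. If $\|\cdot\|_t$ denotes the associated norm on $B$, then $B_L$ and $(R,\|\cdot\|_t)$ are dense subalgebras of one normed algebra of rational functions on $\CF_L$.
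\end{lemma}
\begin{proof}
Let $E=\bigwedge^{\dim P_v}\Lie G$. The morphism $F\mapsto\det\Lie P_F$ from $\CF$ to the space of lines in $E$ pulls $\CO(1)$ back to the anticanonical bundle, which is ample. So the non-vanishing locus $\CF_\phi$ of any $\phi\in E^*$ is affine. Let $w_0\in E_L$ span the image of $v$. The big cell is the non-vanishing locus of a form $\psi\in E_L^*$ with $\psi(uw_0)=1$ for $u\in U$.

Choose an $x$-invariant norm $\nu$ on $E$ and a number $1<c_0<e^{\kappa t}$. By Lemma \ref{Tensor}(i), some coordinate functional $\phi\in E^*$ satisfies $|\phi(w_0)|\ge c_0^{-1}\nu^*(\phi)\nu_L(w_0)$. The function $q(u)=\phi(uw_0)/\phi(w_0)$ then satisfies $q(1)=1$ and $\|q\|_0\le c_0$. By \eqref{Contract} we get $\|q-1\|_t<1$.

Thus $|q|=1$ on all $K_t(L')$, and the supremum norm $\|\cdot\|_t$ extends to $R[q^{-1}]$. Put $B=\CO(\CF_\phi)$. Then $q^{-1}\in B_L$ and $R[q^{-1}]=B_L[q]$, as both rings describe the intersection of the two affine open subsets. Expanding $q^{-1}$ and $q$ as geometric series in $1-q$ and $1-q^{-1}$ shows that $R$ and $B_L$ are dense in this ring. By Lemma \ref{Orbit} the $W_t(L')$ form a bounded class of points of $B$. By Lemma \ref{SupNorm}(ii), the base change to $L$ of the resulting norm is the supremum norm on $B_L$.
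\end{proof}

Let $m$ be an algebraically closed and spherically complete extension of $L$.

\begin{lemma}\label{Polydisc}
There are $\xi_1,\dots,\xi_d\in R_m$, vanishing at $1$, such that $R_m=m[\xi_1,\dots,\xi_d]$ and such that the base change of $\|\cdot\|_t$ is the Gauss norm.
\end{lemma}
\begin{proof}
By Lemma \ref{SupNorm}, the norm on $B_m$ is power-multiplicative, and the tensor norm on $B_L\otimes_LB_L$ is the supremum over the sets $K_t(L')\times K_t(L')$. By Lemma \ref{Chart}, the same holds with $R$ in place of $B_L$. As the $K_t(L')$ are groups, the comultiplication and the counit of $R$ are contractive.

A cocharacter of $T$ which is positive on the roots of $U$ gives an orthogonal $\mathbb{N}$-grading of the Hopf algebra $R$. Its pieces are finite-dimensional, and the piece of degree $0$ is $L$. Since $m$ is spherically complete and $|m^*|=\BR^{>0}$, each piece of $R_m$ has an orthonormal basis \cite[2.4.4, Proposition 2]{BGR}. So the reduction $\tilde R=R_m^{\le1}/R_m^{<1}$ is a connected graded commutative Hopf algebra over $\tilde m$ with finite-dimensional pieces. It is reduced, because the norm is power-multiplicative.

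By Borel's theorem \cite[Theorem 7.11]{MM}, a connected graded commutative Hopf algebra with finite-dimensional pieces over a perfect field is, as an algebra, a tensor product of algebras with one homogeneous generator. (We double the degrees to avoid signs.) Being reduced, $\tilde R$ is thus a polynomial ring on homogeneous generators. Lift these to homogeneous elements $\xi_i$. The monomials in the $\xi_i$ reduce to a basis of $\tilde R$, so they form an orthonormal basis of $R_m$. The number of generators is $\dim U=d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Segment}]
By Lemmas \ref{Chart} and \ref{Polydisc}, the completion of $B_m$ is the Tate algebra $m\langle\xi_1,\dots,\xi_d\rangle$. The point $v$ is the origin of the corresponding unit polydisc in $\CF(m)$.

Choose $\rho_0$ with $e^{-\kappa(1-t)}<\rho_0<1$ and $c>1$ with $c^2\rho_0<1$. Put $\rho=c\rho_0$. By density, \eqref{Contract} with $s=t$ and $s'=1$ also holds for $b\in B_L$. Together with \eqref{TwoImages} and Corollary \ref{TestFields}(ii), it gives for each $b\in B$ an element $\lambda_b\in\ell$ with
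\begin{equation}\label{NearRational}
|b(v)-\lambda_b|\le\rho_0\|b\|_t.
\end{equation}

Next we find approximate coordinates defined over $\ell$. Choose $\xi_i'\in B_m$ with $\|\xi_i'-\xi_i\|_t<1$. Their Jacobian determinant at the origin has absolute value $1$. Each $\xi_i'$ is a sum of terms $\beta f$ with $\beta\in m$, $f\in B$ and $|\beta|\|f\|_t\le c^{1/d}$. Expanding the determinant, we find non-zero $f_1,\dots,f_d\in B$ with
\[
\bigl|\det(\partial f_i/\partial\xi_j)(0)\bigr|\ge c^{-1}\prod_i\|f_i\|_t.
\]
Let $g_i=(f_i-\lambda_{f_i})/\gamma_i$, where $\gamma_i\in m$ has absolute value $\|f_i\|_t$. The map $g=(g_1,\dots,g_d)$ has coefficients in $m^\circ$ and satisfies $|g(0)|\le\rho_0$. Its derivative $J$ at the origin satisfies $\|J^{-1}\|\le c$. Hence $z\mapsto z-J^{-1}g(z)$ maps the closed ball of radius $\rho$ to itself and contracts distances by the factor $c\rho<1$. So $g$ has a unique zero $z$ in this ball, and its derivative at $z$ is invertible.

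The closed subscheme $\{f_i=\lambda_{f_i}\text{ for all }i\}$ of $\operatorname{Spec}B$ is therefore \'etale over $\ell$ at $z$. So $z$ is defined over the separable closure of $\ell$ in $m$. Let $z'$ be a Galois conjugate of $z$. For $b\in B$ we have $|b(z')|=|b(z)|\le\|b\|_t$, so $z'$ lies in the unit polydisc. We also have $|b(z')-\lambda_b|=|b(z)-\lambda_b|\le\rho\|b\|_t$ by \eqref{NearRational}, and hence
\[
|b(z')-b(v)|\le\rho\|b\|_t.
\]
This inequality extends from $B$ to $B_m$ and to its completion. For $b=\xi_i$ it shows that $z'$ lies in the ball of radius $\rho$. As $g(z')=0$, we get $z'=z$. Thus $z$ is a point $F\in\CF(\ell)$.

Since $F$ lies in the unit polydisc, we have $F=uv$ for some $u\in U(L)$ with $|b(u)|\le\|b\|_t$ for all $b\in R$. Let $\nu$ be a $y_t$-invariant norm on $V_0$. Taking for $b$ the matrix coefficients in Lemma \ref{Tensor}(iii), we see that $u$ preserves $\nu_L$. By Lemma \ref{Comparison}(iii) it fixes $y_t$. So $F\in W_t(L)$ by Lemma \ref{Orbit}.
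\end{proof}

\subsection{The Descent Theorem}\label{DescentSS}

We call a large test field $L$ \emph{admissible} if $Y_L\ne\emptyset$. Such fields exist by Proposition \ref{Existence}, and a test field containing an admissible one is admissible.

\begin{theorem}\label{Descent}
For every admissible $L$ there is a canonical $G(\ell)$-equivariant isometric embedding $j\colon I(G)\to Y_L$ with dense image. It commutes with $+F$ for $F\in\BF(\ell)$ and with embeddings of admissible fields.
\end{theorem}

Let $S\subset G$ be a maximal split torus, $Z$ its centralizer, $N$ its normalizer and $r=\dim S$.

\begin{lemma}\label{Dimension}
For every apartment $A(T)$ of $I(G_L)$, the convex set $Y_L\cap A(T)$ has dimension at most $r$.
\end{lemma}
\begin{proof}
By Proposition \ref{Segment}, the difference of two of its points is conjugate to an element of $\BF(\ell)$, hence to an element of $X_*(S)_\BR$. The vectors in $X_*(T)_\BR$ with this property lie in finitely many subspaces of dimension $r$, namely the Weyl translates of one conjugate of $X_*(S)_\BR$.
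\end{proof}

\begin{lemma}\label{Apartment}
The set $A=Y_L\cap I_{Z_L}$ is an affine space under $X_*(S)_\BR$ on which $N(\ell)$ acts as in (B1).
\end{lemma}
\begin{proof}
Let $y\in Y_L$, and let $v\in X_*(S)_\BR$ be a vector on which no root vanishes. By (B3), $y$ lies in the apartment of a torus contained in $P_{v,L}$. This torus is conjugate under $U_v(L)$ to one containing $S_L$. So $y=uz$ with $u\in U_v(L)$ and $z\in I_{Z_L}$. For $t\gg0$ we get $y+tv=z+tv\in A$. Thus $A\neq\emptyset$.

The set $A$ is stable under $N(\ell)$ and under translation by $X_*(S)_\BR$. By (B4) any two of its points lie in some $A(T)$ with $T\supset S_L$. By Lemma \ref{Dimension} they differ by an element of $X_*(S)_\BR$. Finally, $z\in Z(\ell)$ acts on $A$ by a translation. This translation is $\tau(z)$, because $z$ changes the value at $\chi\in X^*(Z)$ of the central coordinate in $I(Z_L)$ by $\log|\chi(z)|$.
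\end{proof}

\begin{lemma}\label{Walls}
Let $a$ be a root of $S$ and $1\ne u\in U_a(\ell)$. Then $u$ fixes the half-space of $A$ bounded by the wall of $n_u$ on which $a$ is large.
\end{lemma}
\begin{proof}
Write $n_u=u'uu''$ as in (B2), and consider any line $\gamma(t)=z+ta^\vee$ in $A$. By (B3), $u$ fixes $\gamma(t)$ for $t\gg0$, while $u'$ and $u''$ fix $\gamma(t)$ for $t\ll0$. The reflection $n_u$ fixes no ray of $\gamma$, so $u$ does not fix all of $\gamma$. After moving $z$ along the line, we may assume that $u$ fixes $\gamma(t)$ exactly for $t\ge0$. We have $n_u^{\pm1}\gamma(t)=\gamma(2h-t)$ for some $h$, and we must show that $h=0$.

Let $S_a\subset S$ be the largest subtorus killed by $a$, and let $M$ be its centralizer. The rays $\gamma(-t)$ and $u\gamma(-t)$, for $t\ge0$, start at $z$ and lie in $Y_L\cap I_{M_L}$. By (B4) they have initial segments in an apartment $A(T)$ with $T\supset S_{a,L}$. Their direction vectors there are distinct and of equal length. Both are orthogonal to $X_*(S_a)_\BR$, since $a^\vee$ is and since $u$ fixes $z+X_*(S_a)_\BR$ pointwise. The latter space has dimension $r-1$ and lies in $Y_L\cap A(T)$. So by Lemma \ref{Dimension} the two directions are opposite, and the two rays form a geodesic line. Hence for $t\gg0$,
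\[
d\bigl(\gamma(-t),u\gamma(2h-t)\bigr)=(2t-2h)\|a^\vee\|.
\]
On the other hand, for $t\gg0$ we have $u'^{-1}\gamma(-t)=\gamma(-t)$ and
\[
u'^{-1}\gamma(t)=uu''n_u^{-1}\gamma(t)=u\gamma(2h-t).
\]
So the same distance equals $2t\|a^\vee\|$, and $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Descent}]
By Lemmas \ref{Apartment} and \ref{Walls} we may apply Lemma \ref{Extension} over $\ell$. We obtain an equivariant isometric embedding $j\colon I(G)\to Y_L$ with $j(A(S))=A$. We normalize it by requiring that it preserve the central coordinate on $X^*(G)$. By uniqueness it is independent of $S$ and compatible with embeddings of fields. It commutes with $+F$ because every pair $(x,F)$ is conjugate to one in $A(S)\times X_*(S)_\BR$.

Let $x\in I(G)$ and $y\in Y_L$. By Proposition \ref{Segment}, each interior point of the segment from $j(x)$ to $y$ has the form $j(x)+F=j(x+F)$ with $F\in\BF(\ell)$. So $y$ lies in the closure of the image.
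\end{proof}

\section{A Tannakian Formalism for Arbitrary Reductive Groups}\label{TannakaSec}

We regard $I(G)$ as a subset of $Y_L$ for all admissible $L$, and we fix a point $x\in I(G)$. By Corollary \ref{TestFields}(i), the notion of an $x$-invariant norm and the norm $\|\cdot\|_x$ do not depend on $L$.

\subsection{The Set \texorpdfstring{$N^\otimes(G,x)$}{of Norms}}

Let $\Rep^\circ(G,x)$ be the category of finite-dimensional representations of $G$ equipped with an $x$-invariant norm. Its morphisms are the contractive $G$-linear maps. It has direct sums and tensor products, and $\omega$ denotes the forgetful functor to vector spaces.

\begin{definition}\label{NormDef}
A \emph{norm on $\omega$} is a family $\theta$ of norms $\theta_X$ on $\omega(X)$, for $X\in\Rep^\circ(G,x)$, such that:
\begin{enumerate}
\item Every morphism $X\to X'$ is contractive for $\theta_X$ and $\theta_{X'}$.
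\item Every isometric embedding $X\to X'$ is isometric for $\theta_X$ and $\theta_{X'}$.
\item $\theta_{X\otimes X'}=\theta_X\otimes\theta_{X'}$ for all $X$ and $X'$.
\end{enumerate}
The group $G(\ell)$ acts on the set $N^\otimes(G,x)$ of these norms by $(g\theta)_X=g\theta_X$.

We call $\theta$ \emph{splittable} if there are a split torus $S\subset G$ and $v\in X_*(S)_\BR$ with the following property. For every $X=(V,\nu)$, the weight spaces $V_\chi$ of $S$ are orthogonal for both $\nu$ and $\theta_X$, and $\theta_X=e^{-\langle\chi,v\rangle}\nu$ on $V_\chi$.
\end{definition}

\begin{example}\label{Examples}
Let $E/\ell$ be a finite separable extension and $G=\operatorname{Res}_{E/\ell}\mathbb{G}_m$, acting on $E$. Here $I(G)=\BR$, and the filtrations over $\ell$ come from the scalars, so they act on norms on $E$ by rescaling.
\begin{enumerate}
\item Let $E/\ell$ be a totally ramified quadratic extension of discretely valued fields. A uniformizer of $E$ acts on $I(G)$ as $+F$ for some $F$, but it does not rescale the lattice norm of $E^\circ$. So the norms on the representations of the parahoric model $\operatorname{Res}_{E^\circ/\ell^\circ}\mathbb{G}_m$ admit no equivariant bijection with $I(G)$ compatible with the operations $+F$.
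\item Let $E/\ell$ be immediate and non-trivial. Then $E^*=\ell^*(E^\circ)^*$, so every $x$-invariant norm on $E$ is a multiple of the absolute value. None of these has an orthogonal basis.
\end{enumerate}
\end{example}

\begin{lemma}\label{Trivial}
If $\theta\in N^\otimes(G,x)$ and $G$ acts trivially on $X=(V,\nu)$, then $\theta_X=\nu$.
\end{lemma}
\begin{proof}
On the line $(\ell,r|\cdot|)$ the norm $\theta$ is $\varphi(r)|\cdot|$ for some $\varphi(r)>0$. The function $\varphi$ is multiplicative and monotone, and it is the identity on $|\ell^*|\neq1$. So it is the identity. Applying Definition \ref{NormDef}(i) to inclusions and projections shows that $\theta$ commutes with direct sums. Hence the claim holds if $\nu$ has an orthogonal basis. By Lemma \ref{Tensor}(i), any $\nu$ lies between two arbitrarily close norms of this kind, and Definition \ref{NormDef}(i) gives the general case.
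\end{proof}

The following proof is a normed version of the Tannakian construction of the torsor attached to a fiber functor.

\begin{proposition}\label{Torsor}
For each $\theta\in N^\otimes(G,x)$ there are an admissible field $L$ and an element $g\in G(L)$ such that $(\theta_X)_L=g\nu_L$ for all $X=(V,\nu)$.
\end{proposition}
\begin{proof}
Let $A_0=(\CO(G),\|\cdot\|_x)$, with $G$ acting by right translation. By Lemma \ref{InvariantNorms}, it is a directed union of objects $X_i$ of $\Rep^\circ(G,x)$ along isometric embeddings. So the $\theta_{X_i}$ define a second norm on $\CO(G)$. We call the resulting normed space $A$. The unit of $A_0$ is isometric, and its multiplication is contractive and equivariant. Hence $A$ is a normed algebra.

Let $X=(V,\nu)$, and let $X^{\mathrm{triv}}$ be the same normed space with the trivial action. We view elements of $V\otimes\CO(G)$ as maps $f\colon G\to V$. The formula $(cf)(h)=h\cdot f(h)$ defines an equivariant bijection
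\[
c\colon X\otimes A_0\to X^{\mathrm{triv}}\otimes A_0.
\]
By Lemma \ref{Tensor}(ii), the norm of $f$ on either side is the supremum of $\nu_L(f(h))$ over all admissible $L$ and $h\in G(L)_x$. So $c$ is an isometry. We apply $\theta$ to the restrictions of $c$ and $c^{-1}$ to the finite-dimensional pieces. By Lemma \ref{Trivial}, we find that $c$ is also an isometry $(V,\theta_X)\otimes A\to(V,\nu)\otimes A$.

Let $h\colon A\to m$ be a contractive homomorphism to an extension of $\ell$, viewed as an element of $G(m)$. Evaluating $c^{\pm1}(w\otimes1)$ at $h$, for $w\in V$, shows that $h\colon(V_m,(\theta_X)_m)\to(V_m,\nu_m)$ and its inverse are contractive. Thus
\begin{equation}\label{Trivialization}
(\theta_X)_m=h^{-1}\nu_m\qquad\text{for all }X.
\end{equation}
Such an $h$ exists by \cite[1.2.1]{Berkovich}. Applying \eqref{Trivialization} to the $X_i$, we see that right translation by $h$ is an isometric isomorphism of algebras $A\otimes m\to A_0\otimes m$. Since $A_0$ is geometrically spectral, so is $A$, by Lemma \ref{Spectral}(iii).

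By Lemma \ref{Spectral}(iv) and Corollary \ref{TestFields}(i), the algebra $A$ therefore has a test point $h$ with values in an admissible field. By \eqref{Trivialization} we can take $g=h^{-1}$.
\end{proof}

\subsection{Main Result}

\begin{theorem}\label{Main}
There is a unique map $\hat I(G)\to N^\otimes(G,x)$, $y\mapsto\theta^y$, such that for every $X=(V,\nu)$ the map $y\mapsto\theta^y_X$ is continuous and sends $x+F$ to $\nu+F$ for all $F\in\BF(\ell)$. It has the following properties.
\begin{enumerate}
\item It is a $G(\ell)$-equivariant bijection.
\item If $V$ is faithful, then $y\mapsto\theta_X^y$ is a bi-Lipschitz embedding for $d_\infty$.
\item The norm $\theta^y$ is splittable if and only if $y\in I(G)$.
\item If $\ell$ is discretely valued, then every norm on $\omega$ is splittable.
\end{enumerate}
\end{theorem}
\begin{proof}
Every $y\in I(G)$ has the form $x+F$, so the map is unique. Let $L$ be admissible and choose $g\in G(L)$ with $gx=y$. By Lemma \ref{Comparison}(ii),
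\begin{equation}\label{Formula}
(\nu+F)_L=g\nu_L.
\end{equation}
So $\theta^y_X=\nu+F$ depends only on $y$. The conditions of Definition \ref{NormDef} can be checked after base change to $L$, where they follow from \eqref{Formula}. The same formula gives equivariance. By Lemma \ref{Comparison}(iii), the map $y\mapsto\theta^y_X$ is Lipschitz, and it is bi-Lipschitz if $V$ is faithful.

The space of norms on $V$ is complete, and the conditions of Definition \ref{NormDef} are preserved under limits. So the map extends to $\hat I(G)$, and (ii) holds. It is injective because $V_0$ has an $x$-invariant norm.

For surjectivity, let $\theta\in N^\otimes(G,x)$. Choose $L$ and $g$ as in Proposition \ref{Torsor}, and let $X=(V,\nu)$ be faithful. For embeddings $\iota_1,\iota_2\colon L\to L'$ into a test field we have
\[
\iota_1(g)\nu_{L'}=(\theta_X)_{L'}=\iota_2(g)\nu_{L'}.
\]
By Lemma \ref{Comparison}(iii) this implies $\iota_1(g)x=\iota_2(g)x$. So $gx$ is invariant. By Theorem \ref{Descent} it is the limit of a sequence $(y_n)$ in $I(G)$. Let $y$ be the limit of this sequence in $\hat I(G)$. By \eqref{Formula} and Lemma \ref{Comparison}(iii), for every $X=(V,\nu)$ the norms $(\theta_X^{y_n})_L$ converge to $g\nu_L=(\theta_X)_L$. Hence $\theta=\theta^y$, which proves (i).

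If $y\in I(G)$, write $y=x+v$ in an apartment $A(S)$. By Lemma \ref{Apartment}, the point $x$ lies in some $A(T)$ with $T\supset S_L$. So the weight spaces of $S$ are orthogonal for all $\nu$ by Lemma \ref{Comparison}(i), and $\theta^y$ is split by $v$. Conversely, a norm which is split by $v$ is given by $\theta_X=\nu+v$, so it equals $\theta^{x+v}$. This proves (iii). Finally, (iv) holds because $I(G)$ is complete when the valuation is discrete \cite[2.5.12]{BT1}.
\end{proof}

\subsection{Unramified Groups}

Let $k\subset\ell$ be a subfield, put $k^\circ=k\cap\ell^\circ$, and let $\CG$ be a reductive group scheme over $k^\circ$ with $\CG_\ell=G$. Let $\Rep^\circ\CG$ be the category of representations of $\CG$ on finite free $k^\circ$-modules. For such a module $\Lambda$, let $\nu_\Lambda$ be the norm on $\Lambda\otimes\ell$ for which the bases of $\Lambda$ are orthonormal.

Let $N^\otimes(\CG)$ be the set of families of norms $\theta_\Lambda$ on the spaces $\Lambda\otimes\ell$ which are compatible with tensor products and for which morphisms are contractive and saturated inclusions are isometric.

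\begin{theorem}\label{Unramified}
There is a point $x\in I(G)$ for which all $\nu_\Lambda$ are $x$-invariant and for which $y\mapsto(\theta^y_{(\Lambda\otimes\ell,\nu_\Lambda)})_\Lambda$ is a $G(\ell)$-equivariant bijection $\hat I(G)\to N^\otimes(\CG)$.
\end{theorem}
\begin{proof}
For admissible $L$, let $x_L\in I(G_L)$ be the hyperspecial point with stabilizer $\CG(L^\circ)$ and central coordinate $0$. These points are compatible with field embeddings, and $x_L$ lies in the apartment of every maximal split torus which extends to a torus of $\CG_{L^\circ}$ \cite[\S6.3]{Cornut}. Choose $S$ so that it extends to a torus of $\CG_{\ell^\circ}$. Then $x_L$ lies in the set $A$ of Lemma \ref{Apartment}, so it is a point $x\in I(G)$. The norms $\nu_\Lambda$ are $x$-invariant. Thus the map is defined, and it is injective by Theorem \ref{Main}(ii).

The $k^\circ$-module $\CO(\CG)$ is projective by \cite[I.3.3.1]{RG}, hence free. So its saturated submodules of finite rank are finite free, and it is a directed union of saturated subrepresentations $\Lambda_i\in\Rep^\circ\CG$. The norms $\nu_{\Lambda_i}$ make $\CO(G)$ into a normed algebra $A_0$. It is geometrically spectral because $\CG$ has geometrically reduced special fiber.

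Let $\theta\in N^\otimes(\CG)$. On trivial representations $\theta_\Lambda=\nu_\Lambda$, since $\theta$ commutes with tensor products and direct sums. The multiplication of $A_0$ and the maps $c^{\pm1}$ in the proof of Proposition \ref{Torsor} are defined over $k^\circ$. So that proof applies with the $\Lambda_i$ in place of the $X_i$. It gives an admissible $L$ and $g\in G(L)$ with $(\theta_\Lambda)_L=g(\nu_\Lambda)_L$ for all $\Lambda$. As in the proof of Theorem \ref{Main}, the point $gx$ is invariant, and $\theta$ is the image of the corresponding point of $\hat I(G)$.
\end{proof}

If $k$ is Henselian and discretely valued and $\ell$ is its completion, then $\hat I(G)=I(\CG_k)$, and the norms on $\Lambda\otimes\ell$ correspond to the norms on $\Lambda\otimes k$ which have an orthogonal basis. In this case Theorem \ref{Unramified} is the bijection of \cite[Theorem 1.3(i)]{Ziegler}.

\end{document}
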